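# The Area Law and Its Logarithmic Violation for Energy Fluctuations of Interacting Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy in a sub-volume of arbitrary shape in the exact ground state of an interacting Bose gas, in the thermodynamic limit. For a sharpening boundary we derive an area law with its exact coefficient. For a fixed boundary width we prove that the area law fails: at every density and in every dimension the variance grows at least as the area times the logarithm of the size. In the dilute three-dimensional gas our lower bound reaches the coefficient suggested by Bogoliubov theory. An upper bound of the same order follows from Landau's criterion.

## I. Introduction and summary

In 2005 Brustein and Yarom found that the variance of the energy in part of a Bose condensate is proportional to the area of its boundary and to a momentum cutoff [1]. Their calculation treats a cubic sub-volume and free bosons in a single plane wave. They expected the result to be insensitive to the Hamiltonian, relying on a general argument that assumes rapidly decaying correlations [2]. In this paper we include interactions and make no such assumption.

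We consider $N$ bosons of density $\rho$ in a periodic box $\Omega$ of volume $L^d$, with $\hbar=m=1$. The pair potential $v\ge0$ is smooth, radial and of finite range, with $v(0)>0$. It need not be weak. The sub-volume $V$ is any bounded Lipschitz domain, with surface area $|\partial V|$. Its boundary is smoothed by a momentum cutoff $\chi(|k|/Q)$. The local kinetic energy involves an ordering parameter $\alpha\ge0$, defined in Section II.

We first extend the area law to the interacting ground state. For fixed $V$ and $Q\to\infty$, uniformly in large $L$,

$$
(\Delta E^V)^2=\frac{\rho|\partial V|}{\pi}\times
\begin{cases}\dfrac{\langle p^2\rangle}{4d}\,Q\displaystyle\int_0^1\chi^2dt+o(Q),&\alpha=0,\\[3mm]
\dfrac{\alpha^2}{16}\,Q^3\displaystyle\int_0^1t^2\chi^2dt+o(Q^3),&\alpha>0,\end{cases}\tag{1}
$$

where $\langle p^2\rangle/2$ is the kinetic energy per particle.

A detector, however, has a finite resolution. Our main result concerns fixed $Q$ and a growing region $V=RV_1$. For every $d,\rho,\alpha$ and $Q$,

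$$
\mathcal K\equiv\liminf_{R\to\infty}\,\liminf_{L\to\infty}\frac{(\Delta E^V)^2}{|\partial V|\ln R}\;\ge\;\frac{\rho\mu^2}{2\pi c_\infty}\;>\;0 .\tag{2}
$$

Here $\mu$ is the chemical potential and $c_\infty$ is the high-frequency sound velocity of eq. (17). Thus every such interaction, however weak, destroys the area law for large regions.

In three dimensions, for a fixed potential with scattering length $a$, we sharpen this to

$$
\mathcal K\;\ge\;(1-o(1))\,4\sqrt\pi\,a^{3/2}\rho^{5/2},\qquad\rho\to0 .\tag{3}
$$

The right side is $\rho\mu^2/2\pi c$ with Bogoliubov's values $\mu=c^2=4\pi a\rho$. This is the value one guesses by attributing all the fluctuations to phonons and setting $\delta E=\mu\,\delta N$.

Equations (1)–(3) are unconditional. For the opposite inequality we use Landau's criterion: every eigenstate of total momentum $k$, $0<|k|\le Q$, has excitation energy at least $v_c|k|$, with $v_c>0$ independent of $L$. Under this hypothesis, for large $R$,

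$$
\limsup_{L\to\infty}\,(\Delta E^V)^2\le C\,|\partial V|\ln R ,\tag{4}
$$

so that $R^{d-1}\ln R$ is the exact order of growth.

The closest earlier results concern the particle number. Its variance was found to scale as $R^{d-1}\ln R$ using Bogoliubov theory or the phonon form of the structure factor [3,4] (see also [5]). A rigorous linear lower bound on the density structure factor follows from Puff's sum rule [6], but its constant is not Bogoliubov's even in the dilute limit. Recent preprints treat condensation and depletion in the thermodynamic limit [7]. Those are properties of the one-body density matrix, and we do not use them. We know of no earlier proof of eqs. (2) and (3), or of the bound (26) on the density structure factor that we obtain along the way.

We borrow three ideas. The use of the uncertainty principle together with sum rules follows Pitaevskii and Stringari [8]. The commutator of the energy and momentum densities is known to give the enthalpy, and this has been used to prove Goldstone theorems for boosts [9]. The sharp constant comes from a backflow correction in the spirit of Feynman and Cohen [10].

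## II. General setup

The Hamiltonian is

$$
H=\sum_i h_i,\qquad h_i=-\tfrac12\nabla_i^2+\tfrac12W_i,\qquad W_i=\sum_{j\ne i}v(x_i-x_j).\tag{5}
$$

Its ground state $\psi$, of energy $E_N$, is unique, smooth and positive. It is also the lowest state when no exchange symmetry is imposed. It is invariant under translations and under the symmetries of the cube, so expectation values that are rank-two tensors are isotropic. We write $K=H-E_N$ and $\varepsilon_L=E_N/L^d$. We use the standard fact that $\varepsilon_L$ converges at fixed density to a convex function $\varepsilon(\rho)$ [11].

Let $\chi$ be real, smooth, even and supported in $[-1,1]$, with $\chi(0)=1$. The smoothed indicator of $V$ is

$$
f(x)=L^{-d}\sum_k\chi(|k|/Q)\,\hat1_V(k)\,e^{ik\cdot x},\qquad \hat 1_V(k)=\int_Ve^{-ik\cdot x}dx,\tag{6}
$$

with $k\in(2\pi/L)\mathbb Z^d$. The restricted operators $N^V$ and $E^V$ are

$$
N[f]=\sum_if(x_i),\qquad
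E[f]=\sum_i\Big[-\tfrac12\nabla_i\cdot f(x_i)\nabla_i-\tfrac\alpha4(\nabla^2f)(x_i)+\tfrac12f(x_i)W_i\Big].\tag{7}
$$

The choice $\alpha=0$ gives the positive kinetic energy density. The choice $\alpha=1$ gives the Hermitian part of $-\frac12f\nabla^2$, which is the ordering used in [1].

For $O=N$ or $E$, define $S_O(k)=L^{-d}\|O[e^{ik\cdot x}]\psi\|^2$. This is even in $k$ because $\psi$ is real. Momentum conservation gives

$$
(\Delta O^V)^2=L^{-d}\sum_{k\ne0}\chi(|k|/Q)^2\,|\hat1_V(k)|^2\,S_O(k).\tag{8}
$$

We need two auxiliary facts. For $X=(x_1,\dots,x_n)$, let $\Psi_n(X)=\sqrt{N!/(N-n)!}\;\psi(X,\cdot)$, a vector in $L^2(\Omega^{N-n})$. Then $\rho_n(X)=\|\Psi_n(X)\|^2$ is the $n$-particle density. Appendix A shows that at fixed $\rho$ all derivatives with respect to $X$ obey

$$
\|\partial^\gamma\Psi_n(X)\|\le C_{n,\gamma}\qquad\text{uniformly in }X\text{ and }L.\tag{9}
$$

Appendix C shows that for $V=RV_1$ and any fixed $\kappa_0>0$,

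$$
\int_{|k|<\kappa_0}|k|\,|\hat1_V(k)|^2\frac{d^dk}{(2\pi)^d}=(1+o(1))\frac{|\partial V|}{\pi}\ln R,\qquad R\to\infty .\tag{10}
$$

All terms in eq. (8) are nonnegative. Hence a bound $S_O(k)\ge\sigma|k|$ at small $k$, uniform in $L$, gives a logarithmic coefficient of at least $\sigma/\pi$.

To obtain such a bound we deform the ground state. For a smooth real vector field $U=(U_1,\dots,U_N)$ on $\Omega^N$, let

$$
D=U\cdot\nabla+\tfrac12\nabla\cdot U .\tag{11}
$$

This operator is anti-Hermitian. Write $D\psi=F\psi$, so that $F\psi^2=\frac12\nabla\cdot(\psi^2U)$. The Schrödinger equation gives

$$
\langle|\nabla F|^2\rangle=2\langle F\psi,KF\psi\rangle=\langle[[H,D],D]\rangle .
$$

Integrating by parts,

$$
\|D\psi\|^2=-\tfrac12\langle U\cdot\nabla F\rangle\le\tfrac12\sqrt{\langle|U|^2\rangle\,\langle[[H,D],D]\rangle}.
$$

For $O_k=O[\cos k\cdot x]$ with $k\neq0$, we have $\langle[O_k,D]\rangle=2\langle O_k\psi,D\psi\rangle$ and $\|O_k\psi\|^2=\frac12L^dS_O(k)$. The Schwarz inequality then gives, for any $U$,

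$$
S_O(k)\ge\frac{\langle[O_k,D]\rangle^2}{L^d\sqrt{\langle|U|^2\rangle\,\langle[[H,D],D]\rangle}} .\tag{12}
$$

All the commutators follow from one rule. If $\mathcal O=-\frac12\partial_lA^{lm}\partial_m+B$ with $A$ symmetric, then $[\mathcal O,D]$ has the same form, with

$$
\begin{aligned}
A^{lm}&\to A^{ln}\partial_nU^m+A^{mn}\partial_nU^l-U\cdot\nabla A^{lm},\\
B&\to-U\cdot\nabla B-\tfrac14\partial_l\big(A^{lm}\partial_m\nabla\cdot U\big).
\end{aligned}\tag{13}
$$

Inside an expectation value, $A$ and $B$ may be averaged over a common translation of all particles. From now on $\kappa=|k|$, $\hat k=k/\kappa$, and $z$ denotes the component along $\hat k$.

## III. Particle number fluctuations

We begin with the particle number, since the denominator of eq. (12) will be the same for the energy.

### A. Arbitrary density

Take the compression wave

$$
U_i=\hat k\,u(z_i),\qquad u(z)=\kappa^{-1}\sin\kappa z .\tag{14}
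$$

Then $\langle|U|^2\rangle=N/2\kappa^2$ and $\langle[N_k,D]\rangle=N/2$.

Applying eq. (13) twice to the kinetic energy of one particle gives

$$
A=(4u'^2-2uu'')\,\hat k\hat k,\qquad B=\tfrac14uu''''-\tfrac12(u'u'')' .
$$

The averaged operator is $\frac32p_z^2+\frac18\kappa^2$. The potential $v(r)$, with $r=x_i-x_j$, gives

$$
(u_i-u_j)^2\partial_z^2v+(u_iu_i'-u_ju_j')\,\partial_zv ,
$$

which averages to $\kappa^{-2}(1-\cos k\cdot r)\,\partial_z^2v$. Therefore $\langle[[H,D],D]\rangle=\frac12Nc_k^2$, where

$$
c_k^2=3\langle p_z^2\rangle+\frac{\kappa^2}{4}+\frac1\rho\int\rho_2(r)\,\frac{1-\cos k\cdot r}{\kappa^2}\,\partial_z^2v\,dr .\tag{15}
$$

This is Puff's sum rule, and eq. (12) reduces to the known moment inequality [6]

$$
S_N(k)\ge\rho\kappa/2c_k .\tag{16}
$$

We define

$$
c_\infty^2=\limsup_{L\to\infty}\,\max_{\hat k}\Big[3\langle p_z^2\rangle+\frac1{2\rho}\int\rho_2(r)\,r_z^2\,\partial_z^2v\,dr\Big].\tag{17}
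$$

By eq. (9), $c_\infty$ is finite, and $c_k^2$ differs from the bracket by $O(\kappa^2)$ uniformly in $L$.

### B. The dilute gas

The field (14) distorts the wave function of colliding pairs, and so costs more energy than a sound wave. We now remove this excess. In this subsection $d=3$, the potential is fixed, $\rho$ is small and $L\ge\rho^{-1/2}$.

Let $H_r=-\nabla_r^2+v(r)$, with quadratic form $\mathcal E[\phi]=\int(|\nabla\phi|^2+v\phi^2)\,dr$. Let $\varphi>0$ solve $H_r\varphi=0$, with $\varphi=1-a/|r|$ outside the range of $v$. For a constant $\gamma$ and any $\zeta\in L^6$ with $\nabla\zeta\in L^2$,

$$
\mathcal E[\gamma\varphi+\zeta]=4\pi a\gamma^2+\mathcal E[\zeta].\tag{18}
$$

We use two properties of the exact ground state. The first, proved in Appendix A, says that clusters are rare. For every unit cube $\mathcal B\subset\Omega^n$,

$$
\rho_n(X)\le C_n\rho^n,\qquad\int_{\mathcal B}\|\nabla\Psi_n\|^2dX\le C_n\rho^n .\tag{19}
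$$

The second, proved in Appendix B, says that close pairs are described by $\varphi$. Let $\mathcal O=-\frac12\nabla\cdot A\nabla+B$ act on two particles, with bounded coefficients that depend only on $r$ and vanish outside a fixed ball. Then, as $\rho\to0$,

$$
\Big\langle\sum_{i<j}\mathcal O_{ij}\Big\rangle=\frac{N\rho}2\big(\mathcal O[\varphi]+o(1)\big),\qquad
\langle p^2\rangle=\rho\Big(\int|\nabla\varphi|^2+o(1)\Big).\tag{20}
$$

Here $\mathcal O[\varphi]=\int(\frac12\nabla\varphi\cdot A\nabla\varphi+B\varphi^2)\,dr$, evaluated on $\varphi(x_1-x_2)$. The errors are uniform in $L$ and over uniformly bounded coefficients.

We now add a backflow to the compression wave:

$$
U_i=\hat k\,u(z_i)+\tfrac14\sum_{j\ne i}(\cos\kappa z_i+\cos\kappa z_j)\,\beta(x_i-x_j).\tag{21}
$$

The field $\beta$ is smooth, odd and compactly supported. It is independent of $\rho$ and $\kappa$, and is rotated together with $\hat k$. For $\kappa\le1$, eq. (19) shows that $\langle|U|^2\rangle$ and $\langle[N_k,D]\rangle$ change only by factors $1+O(\rho)$.

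Both $H$ and $D$ are sums of one-body terms and finite-range two-body terms. Hence $[[H,D],D]$ is a sum over connected clusters of at most four particles, each of bounded diameter.

Although $u$ is of order $1/\kappa$, the coefficients of these cluster terms stay bounded as $\kappa\to0$. To see this, consider a coefficient of the form $G(k\cdot x_1,\kappa,x_2-x_1,\dots)$, with $G$ smooth up to $\kappa=0$ and periodic in its first argument. In eq. (13) an undifferentiated $u$ appears only in

$$
\sum_iu(z_i)\,\partial_{z_i}G=\sin(\kappa z_1)\,G'+\sum_{i>1}\big(u(z_i)-u(z_1)\big)\,\partial_{z_i}G ,
$$

where the prime refers to the first argument. This is again of the same form. So by eq. (19), clusters of three or four particles contribute $O(N\rho^2)$. In the pair term we may set $\kappa=0$ at fixed phase, with an error $O(N\rho\kappa)$.

To evaluate the pair term, put $\bar x=(x_1+x_2)/2$ and $\vartheta=k\cdot\bar x$. For two particles the field (21) has components

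$$
U^{\bar x}=\hat k\,\frac{\sin\vartheta}{\kappa}\cos\frac{\kappa r_z}2,\qquad
U^r=\cos\vartheta\Big(\frac{2\hat k}{\kappa}\sin\frac{\kappa r_z}{2}+\beta\cos\frac{\kappa r_z}2\Big).
$$

For bounded $r$ the two-particle operators are therefore

$$
H^{(2)}=\tfrac14\bar p^{\,2}+H_r,\qquad D^{(2)}=\bar D+\cos\vartheta\,D_r+O(\kappa).\tag{22}
$$

Here $\bar p$ is the total momentum, $\bar D$ generates the field (14) in the variable $\bar x$, and $D_r$ generates $\hat kr_z+\beta(r)$.

Since $[\cos\vartheta,\bar D]=\sin^2\vartheta$, the double commutator of the operators (22) is

$$
[[\tfrac14\bar p^{\,2},\bar D],\bar D]+\cos^2\vartheta\,[[H_r,D_r],D_r]+\sin^2\vartheta\,[H_r,D_r]+O(\kappa).
$$

We average over $\vartheta$ and subtract the one-body terms of the two particles, $\frac32(p_{1z}^2+p_{2z}^2)=\frac34\bar p_z^2-3\partial_{r_z}^2$. The centre-of-mass part cancels, and the pair term is

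$$
\tfrac12[[H_r,D_r],D_r]+\tfrac12[H_r,D_r]+3\partial_{r_z}^2+O(\kappa).\tag{23}
$$

Its coefficients have compact support, so eq. (20) applies. On $\varphi$, the third term contributes $-\frac32N\rho\int(\partial_z\varphi)^2$. This cancels the one-body contribution $\frac32N\langle p_z^2\rangle$ up to $o(N\rho)$.

The first two terms give $\frac14N\rho(\mathcal E_0''+\mathcal E_0')$, where $\mathcal E_s=\mathcal E[e^{sD_r}\varphi]$ and primes denote $s$-derivatives. The operator $e^{sD_r}$ composes a function with the flow of $\hat kr_z+\beta$ and multiplies by the square root of the Jacobian. The Jacobian equals $e^s$ outside a bounded set, so the change of variables produces no surface terms. For the same reason $e^{sD_r}\varphi=e^{s/2}(\varphi+\zeta_s)$, with $\zeta_s=O(1/|r|)$ and $\zeta_0=0$. Equation (18) gives $\mathcal E_s=e^s(4\pi a+\mathcal E[\zeta_s])$, and so

$$
\mathcal E_0=\mathcal E_0'=4\pi a,\qquad\mathcal E_0''=4\pi a+2\mathcal E[\zeta],\qquad
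\zeta=(D_r-\tfrac12)\varphi=r_z\partial_z\varphi+\frac{\nabla\cdot(\varphi^2\beta)}{2\varphi}.\tag{24}
$$

Collecting terms,

$$
\langle[[H,D],D]\rangle=\frac N2\Big[\frac{\kappa^2}4+\rho\big(4\pi a+\mathcal E[\zeta]+o(1)+O(\kappa)\big)\Big].\tag{25}
$$

Without backflow, $\mathcal E[\zeta]$ is a positive constant. We now make it small. Let $\eta_b$ be a smooth radial cutoff on the scale $b$, equal to 1 for $|r|<b$ and to 0 for $|r|>2b$. Put $g=\eta_b(r_z\partial_z\varphi-g_0)$, with the constant $g_0$ chosen so that $\int\varphi g=0$. Since $r_z\partial_z\varphi=O(1/|r|)$, we have $g_0=O(1/b)$.

A smooth, compactly supported function with zero integral is the divergence of a smooth, compactly supported field. We can therefore solve $\nabla\cdot(\varphi^2\beta)=-2\varphi g$, and because $g$ is even we may take $\beta$ odd. Then

$$
\zeta=(1-\eta_b)\,r_z\partial_z\varphi+g_0\eta_b,\qquad\mathcal E[\zeta]=O(1/b).
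$$

Choose $b$ large, and then $\rho$ and $\kappa$ small. Equation (12) gives the following. For every $\delta>0$ there are $\rho_0,\kappa_0>0$ such that, for $\rho<\rho_0$, $L\ge\rho^{-1/2}$ and $0<\kappa<\kappa_0$,

$$
S_N(k)\ge(1-\delta)\,\frac{\rho\,\kappa}{2\sqrt{4\pi a\rho+\kappa^2/4}} .\tag{26}
$$

Up to the factor $1-\delta$, the right side is Bogoliubov's structure factor. The bound holds down to the smallest momentum of an arbitrarily large box.

## IV. Energy fluctuations

### A. A thin boundary

The $i$th term of $E[f]\psi$ is

$$
-\tfrac\alpha4(\nabla^2f)(x_i)\,\psi-\tfrac12\nabla f(x_i)\cdot\nabla_i\psi+f(x_i)\,h_i\psi .
$$

In the terms of $\|E[f]\psi\|^2$ with $i\ne j$, we integrate by parts to remove all derivatives from $f$. Their sum becomes $\iint f(x)G(x-y)f(y)$, with $G$ uniformly bounded by eq. (9). The norms $\|f\|_1$ and $\|f\|_2$ are bounded uniformly in $Q$ and $L$. Hence these terms are $O(1)$, and so is $\langle E[f]\rangle^2$.

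The terms with $i=j$ sum to

$$
\rho L^{-d}\sum_k|\hat f(k)|^2\,\big\|\big(\tfrac\alpha4\kappa^2+h_1-\tfrac i2k\cdot\nabla_1\big)\psi\big\|^2 .
$$

Separating real and imaginary parts, and bounding $\|h_1\psi\|$ by eq. (9), we find

$$
(\Delta E^V)^2=\frac{\rho\alpha^2}{16}\|\nabla^2f\|_2^2+\Big(\frac{\alpha\varepsilon_L}2+\frac{\rho\langle p^2\rangle}{4d}\Big)\|\nabla f\|_2^2+O(1).\tag{27}
$$

Appendix C shows that

$$
\|\nabla^sf\|_2^2=(1+o(1))\,\frac{|\partial V|}\pi\,Q^{2s-1}\int_0^1t^{2s-2}\chi^2dt,\qquad s=1,2 .\tag{28}
$$

This proves eq. (1). For $\alpha=0$ the result is a product of density, kinetic energy, cutoff and area, as in [1].

### B. A large sub-volume

We return to the field (14), for which $\cos k\cdot x=u'$. Applying eq. (13) to the one-body part of $E_k$ gives

$$
A=2u'^2\,\hat k\hat k-uu''\,\mathbb 1,\qquad B=\tfrac\alpha4uu''''-\tfrac14(u'u'')' .
$$

The averaged operator is $\frac12p_z^2+\frac14p^2+\frac\alpha8\kappa^2$. Each term $\frac12u_i'\,v(x_i-x_j)$ gives

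$$
-\tfrac12u_iu_i''\,v-\tfrac12u_i'(u_i-u_j)\,\partial_zv .
$$

After averaging, $\langle[E_k,D]\rangle=\frac12L^dw_k$, where

$$
w_k=\rho\langle p_z^2\rangle+\frac\rho2\langle p^2\rangle+\frac{\alpha\rho\kappa^2}4+\frac12\int\rho_2(r)\Big(v-\frac{\sin k\cdot r}{\kappa}\,\partial_zv\Big)dr .\tag{29}
$$

Equation (12) becomes

$$
S_E(k)\ge\frac{w_k^2\,\kappa}{2\rho\,c_k}.\tag{30}
$$

It remains to identify $w_k$. By cubic symmetry and eq. (9), $w_k=\varepsilon_L+P_L+O(\kappa^2)$ uniformly in $L$. Here

$$
P_L=\frac{\rho\langle p^2\rangle}{d}-\frac1{2d}\int\rho_2\,r\cdot\nabla v\,dr
$$

is the virial pressure, which is bounded. Dilating $\psi$ by $e^s$ gives a trial state for a box of side $e^sL$, with energy $L^d(\varepsilon_L-s\,d\,P_L+O(s^2))$. Any limit point $P$ of $P_L$ therefore satisfies

$$
e^{ds}\varepsilon(e^{-ds}\rho)\le\varepsilon(\rho)-s\,d\,P+Cs^2 .
$$

Letting $s\to0$ from both sides gives $\rho\varepsilon'_+\le\varepsilon+P\le\rho\varepsilon'_-$ for the one-sided derivatives. Convexity gives $\varepsilon'_-\le\varepsilon'_+$. Hence $\mu=\varepsilon'(\rho)$ exists, and

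$$
\varepsilon_L+P_L\to\rho\mu .\tag{31}
$$

To see that $\mu>0$, divide $\Omega$ into cubes that hold about two particles on average. Since $v\geq0$, the Neumann ground state energy $E^{\rm Neu}(n)$ of a cube is superadditive. Thus $E^{\rm Neu}(n)\ge\frac12(n-1)E^{\rm Neu}(2)$, where $E^{\rm Neu}(2)>0$. Summing over cubes gives $\varepsilon>0$, and convexity gives $\mu\ge\varepsilon/\rho>0$.

For any $\delta>0$ we conclude that $S_E(k)\ge\rho\mu^2\kappa/[2(c_\infty+\delta)]$ for all small $\kappa$ and large $L$. Equations (8) and (10) now give eq. (2).

### C. The dilute gas

We use the backflow field (21) and repeat the cluster argument of Section III B for $[E_k,D]$. Clusters of three particles contribute $O(N\rho^2)$.

For two particles $E_k=\cos\vartheta\,H^{(2)}+O(\kappa)$. The relative-coordinate part of its commutator with $D^{(2)}$ is $\cos^2\vartheta\,[H_r,D_r]+\sin^2\vartheta\,H_r$. After averaging and subtracting the one-body terms, the centre-of-mass part again cancels. The pair term is

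$$
\tfrac12[H_r,D_r]+\tfrac12H_r+\partial_{r_z}^2+\tfrac12\nabla_r^2+O(\kappa).
$$

By eq. (20), the last two operators cancel the one-body contribution $N(\frac12\langle p_z^2\rangle+\frac14\langle p^2\rangle)$ up to $o(N\rho)$. The first two give $\frac14N\rho(\mathcal E_0'+\mathcal E_0)$. Using eq. (24),

$$
\langle[E_k,D]\rangle=\frac N2\Big[\frac{\alpha\kappa^2}4+\rho\big(4\pi a+o(1)+O(\kappa)\big)\Big].
$$

We insert this and eq. (25) in eq. (12). With the same quantifiers as in eq. (26),

$$
S_E(k)\ge(1-\delta)\,\frac{\rho\,\kappa\,(4\pi a\rho+\alpha\kappa^2/4)^2}{2\sqrt{4\pi a\rho+\kappa^2/4}} .\tag{32}
$$

As $\kappa\to0$ the slope is $(1-\delta)\rho(4\pi a\rho)^{3/2}/2$. Dividing by $\pi$, as eq. (10) requires, proves eq. (3).

### D. The upper bound

The vector $E[e^{ik\cdot x}]\psi$ has total momentum $k$. Landau's criterion therefore gives

$$
S_E(k)\le\frac{\Gamma(k)}{2v_c\kappa},\qquad\Gamma(k)=L^{-d}\Big\langle\big[E[e^{-ik\cdot x}],[H,E[e^{ik\cdot x}]]\big]\Big\rangle .\tag{33}
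$$

The double commutator is a sum of differential operators on connected clusters of at most four particles. It depends on $k$ only through polynomials and through factors $e^{ik\cdot(x_i-x_j)}$ with $|x_i-x_j|$ bounded. This expression extends $\Gamma$ to all real $k$. By eq. (9), its second derivatives are bounded on $|k|\le Q$, uniformly in $L$.

Now $\Gamma(0)=0$ because $E[1]=H$, and $\Gamma(-k)=\Gamma(k)$ for the allowed momenta. For these momenta,

$$
\Gamma(k)=\tfrac12\big[\Gamma(k)+\Gamma(-k)-2\Gamma(0)\big]\le C\kappa^2 .
$$

Thus $S_E(k)\le C\kappa$ for $\kappa\le Q$, and eqs. (8) and (10) give eq. (4).

## V. Conclusions and Discussion

We have studied energy fluctuations in the exact ground state of interacting bosons in two limits. As the boundary is sharpened, they obey an area law for every shape and interaction strength. As the region grows at fixed resolution, they exceed any multiple of the area. The short-range argument of [2] therefore cannot apply to the energy density of these gases.

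The logarithm has a simple origin. Energy density and momentum density fail to commute, by an amount proportional to the enthalpy $\rho\mu$. Long-wavelength momentum fluctuations are small in the ground state, so the energy must fluctuate. The ideal gas at rest escapes this conclusion because its enthalpy vanishes.

The states considered in [1] carry momentum, and the logarithm persists in that case. Multiply $\psi$ by $e^{ip_0\cdot\sum_i x_i}$. Then $E[f]$ acts on $\psi$ as $E[f]+\frac12p_0^2N[f]$ plus a purely imaginary operator, which can only increase the variance. Equation (2) thus holds with $\mu$ replaced by $\mu+p_0^2/2$.

Equation (26) also constrains the spectrum. The state $N[e^{ik\cdot x}]\psi$ has mean excitation energy $\rho\kappa^2/2S_N(k)$. In the range of eq. (26), the lowest excitation energy at momentum $k$ is therefore at most $(1-\delta)^{-1}$ times Bogoliubov's, uniformly in the size of the box.

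Three points remain open. We have not proved Landau's criterion, which is a long-standing conjecture [12], so eq. (4) is conditional. We expect eq. (3) to be an equality, but have proved only the lower bound. Hard cores are not covered.

## Appendix A: Local bounds on the ground state

Adding a particle in the constant orbital shows that $0\le E_N-E_{N-n}\le n\bar\mu$, where $\bar\mu=\rho\int v$.

We first choose a length $\ell$ dividing $L$ and an integer $n_0\ge1$ such that, in a cube of side $\ell$,

$$
E^{\rm Neu}(n)\ge\lambda(n-n_0)\quad\text{for all }n,\qquad\lambda=4e^{2\sqrt d}(\bar\mu+2\ell^{-2}).\tag{A1}
$$

At fixed density, take $\ell$ comparable to a small constant, so that $v\ge v_0>0$ within a cube. Then $E^{\rm Neu}(n)\ge v_0n(n-1)/2$, and eq. (A1) holds with $n_0$ independent of $L$.

For the dilute gas we use the bounds of Dyson and of Lieb and Yngvason [13]. Consider $n$ particles in a cube of side $\ell$, with $Y=4\pi na^3/3\ell^3$ sufficiently small.

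- The periodic ground state energy is at most $2\pi an^2\ell^{-3}(1+CY^{1/3})$.
- If $\ell/a>C'Y^{-6/17}$, the Neumann energy, and hence the periodic one, is at least $2\pi an^2\ell^{-3}(1-CY^{1/17})$.

Take $\frac12\rho^{-1/2}\le\ell\le\rho^{-1/2}$ and $n_0=\lceil\Lambda\rho\ell^3\rceil$. For a large fixed $\Lambda$ and small $\rho$, we get $E^{\rm Neu}(n_0)/n_0\ge\pi a\Lambda\rho\ge\lambda$. Superadditivity then gives eq. (A1). In this case $\bar\mu\ell^2\le C$ and $n_0/\ell^3\le C\rho$.

Next we bound local particle numbers by a weighted estimate of Agmon type. Fix a point $y$, and put

$$
\theta_i=e^{-|x_i-y|/\ell},\qquad M=\sum_i\theta_i^2,\qquad\phi=M^q\psi .
$$

We apply the identity $\langle F\psi,KF\psi\rangle=\frac12\langle|\nabla F|^2\rangle$ to $F=\theta_iM^q$. We use $K\ge-\frac12\nabla_i^2+W_i-\bar\mu$, together with $|\nabla\theta_i|\le\theta_i/\ell$ and $|\nabla M|^2\le4M/\ell^2$. Summing over $i$ gives

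$$
\sum_i\int\theta_i^2\big(\tfrac14|\nabla_i\phi|^2+W_i\phi^2\big)\le(\bar\mu+2\ell^{-2})\langle M^{2q+1}\rangle+4q^2\ell^{-2}\langle M^{2q}\rangle .
$$

On the left, divide $\Omega$ into cubes, replace $\theta$ by its minimum on each cube, and use eq. (A1). The left side is then at least

$$
\tfrac\lambda2\big(e^{-2\sqrt d}\langle M^{2q+1}\rangle-Cn_0\langle M^{2q}\rangle\big).
$$

Hence $\langle M^{2q+1}\rangle\le C(n_0+q^2)\langle M^{2q}\rangle$. Taking $q=0,\frac12,1,\dots$ gives $\langle M^n\rangle\le C_nn_0^n$.

To pass to pointwise bounds, write the Schrödinger equation as

$$
\big(-\tfrac12\nabla_X^2+K'\big)\Psi_n=(E_N-E_{N-n}-W_X)\Psi_n .\tag{A2}
$$

Here $K'=H_{N-n}-E_{N-n}\ge0$, and $W_X\ge0$ contains all interactions that involve a particle of $X$. Taking the inner product with $\Psi_n$ gives

$$
\nabla_X^2\rho_n\ge2\|\nabla_X\Psi_n\|^2-4n\bar\mu\rho_n .\tag{A3}
$$

It follows that $e^{4n\bar\mu t}e^{t\nabla_X^2}\rho_n$ increases with $t$. At $t=\ell^2$ the one-particle heat kernel is at most $C\ell^{-d}e^{-2|x-y|/\ell}$. By Hölder's inequality and translation invariance,

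$$
\rho_n(X)\le C^ne^{4n\bar\mu\ell^2}\ell^{-nd}\langle M^n\rangle\le C_ne^{4n\bar\mu\ell^2}(n_0/\ell^d)^n .
$$

Integrating eq. (A3) against a smooth cutoff gives $\int_{\mathcal B}\|\nabla\Psi_n\|^2\le C_n\sup\rho_n$. This proves eq. (19). At any fixed density it gives uniform local $H^1$ bounds on every $\Psi_n$.

Higher derivatives follow by induction. Suppose every $\Psi_n$ is uniformly bounded in local $H^s$. Differentiate eq. (A2) $s-1$ times and multiply by a smooth cutoff in $X$. The square of $W_X$, or of a derivative of it, involves at most two further nearby particles. So the right side and the cutoff terms are bounded in $L^2$ by the local $H^s$ norms of $\Psi_n$, $\Psi_{n+1}$ and $\Psi_{n+2}$.

Since $-\nabla_X^2$ and $K'$ commute and are nonnegative, $\|\frac12\nabla_X^2\Phi\|\le\|(-\frac12\nabla_X^2+K')\Phi\|$ for any $\Phi$. This gives uniform local $H^{s+1}$ bounds. Sobolev embedding then proves eq. (9).

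## Appendix B: Close pairs in the dilute gas

The argument is related to the localization of energy in [14]. Take any sequence with $\rho\to0$ and $L\ge\rho^{-1/2}$. It suffices to prove eq. (20) along a subsequence.

Put $\Phi=\Psi_2/\rho$ and $\phi(r)=\|\Phi\|$, which is bounded by eq. (19). Splitting $\nabla_1\Phi$ into parts parallel and orthogonal to $\Phi$ gives $\|\nabla_1\Phi\|^2=|\nabla\phi|^2+\Xi$, with $\Xi(r)\ge0$.

Let $n_1$ count the other particles within a distance $b$ of $x_1$. Since $n_1\le1+n_1(n_1-1)$, eq. (19) with $n=3$ gives

$$
\int_{|r|<b}\|\nabla_1\Phi\|^2dr=\frac1\rho\int n_1|\nabla_1\psi|^2\le\frac{\langle p^2\rangle}\rho+C_b\,\rho .
$$

The energy bounds [13] quoted in Appendix A give

$$
\frac{\langle p^2\rangle}\rho+\int v\phi^2=\frac{2\varepsilon_L}{\rho^2}\to4\pi a .\tag{B1}
$$

Therefore, for every $b$,

$$
\limsup\int_{|r|<b}\big(|\nabla\phi|^2+v\phi^2+\Xi\big)\,dr\le4\pi a .\tag{B2}
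$$

Along a subsequence, $\phi\to\phi_*$ weakly in local $H^1$ and strongly in local $L^2$, with $\mathcal E[\phi_*]\le4\pi a$. By the Sobolev inequality, $\phi_*-\gamma\in L^6$ for some constant $\gamma\ge0$.

We claim that $\gamma\ge1$. Let $\omega\ge0$ be smooth, radial and compactly supported, and let $a_t$ be the scattering length of $v+t\omega$, with $t>0$. Use $\psi$ as a trial state for this potential. The Lieb–Yngvason bound gives

$$
4\pi a_t\le4\pi a+t\int\omega\phi_*^2 .
$$

On the other hand, $4\pi a_t=4\pi a+t\int\omega\varphi^2+o(t)$. Hence $\int\omega\phi_*^2\ge\int\omega\varphi^2$. Spreading $\omega$ over larger and larger balls gives $\gamma\ge1$.

Equation (18) now forces $\phi_*=\varphi$. This limit accounts for the whole right side of eq. (B2) as $b\to\infty$. Consequently $\nabla\phi\to\nabla\varphi$ in local $L^2$, and $\Xi\to0$ in local $L^1$. The same holds for the second particle. So $\langle\partial_l\Phi,\partial_m\Phi\rangle\to\partial_l\varphi\,\partial_m\varphi$ and $\|\Phi\|^2\to\varphi^2$ in local $L^1$. This is the first part of eq. (20), and the second follows from eq. (B1).

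## Appendix C: Fourier transforms of sharp and smoothed indicator functions

Let $J(y)=\int|1_V(x+y)-1_V(x)|^2dx$. For a set of finite perimeter with unit normal $\nu$, it is known [15] that

$$
J(y)\le|\partial V|\,|y|,\qquad\lim_{t\downarrow0}\frac{J(ty)}t=\int_{\partial V}|y\cdot\nu|\,dS .\tag{C1}
$$

To prove eq. (10), apply this to $V_1$ and put $dm=|\hat1_{V_1}|^2d^dk/(2\pi)^d$. Averaging $J(ty)$ over a standard Gaussian $y$ gives

$$
I(t)\equiv\int2\big(1-e^{-t^2k^2/2}\big)\,dm=\sqrt{2/\pi}\,|\partial V_1|\,t+o(t).
$$

The kernel $\int_{1/\Lambda}^12(1-e^{-t^2k^2/2})\,t^{-2}dt$ differs from $\sqrt{2\pi}\,|k|\,1_{|k|<\Lambda}$ by at most $C[1+\Lambda\min(1,k^2/\Lambda^2)]$. The integral of this error against $dm$ is at most $C[|V_1|+\Lambda I(1/\Lambda)]=O(1)$. Hence

$$
\int_{|k|<\Lambda}|k|\,dm=\frac1{\sqrt{2\pi}}\int_{1/\Lambda}^1\frac{I(t)}{t^2}\,dt+O(1)=(1+o(1))\frac{|\partial V_1|}\pi\ln\Lambda .
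$$

Rescaling, with $\Lambda=\kappa_0R$, gives eq. (10).

To prove eq. (28), let $T$ be the Schwartz function with Fourier transform $|k|^{2s}\chi(|k|)^2$. Its integral vanishes, so

$$
\|\nabla^sf\|_2^2=-\tfrac12Q^{2s}\int T(y)\,J(y/Q)\,dy .
$$

Here $J$ is computed in the periodic box. It obeys the same bound as in eq. (C1) and is unchanged for small arguments, so dominated convergence applies uniformly in large $L$. Finally, the identity $|z|=\frac1\pi\int_{\mathbb R}(1-\cos tz)\,t^{-2}dt$ gives

$$
-\tfrac12\int T(y)\,|y\cdot\nu|\,dy=\frac1\pi\int_0^1t^{2s-2}\chi^2dt ,
$$

which proves eq. (28).
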